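# A short proof of oracle inequalities for robust, adaptive M-estimators in heteroscedastic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the oracle inequalities of Chichignoud and Lederer for a locally polynomial M-estimator whose contrast, kernel and bandwidth are selected from the data. A single convexity inequality, evaluated at a truncation of the estimator, yields consistency and the rate together. It replaces the consistency proof, the injectivity argument and the inverse function theorem of the original. The inequalities are false in their published form. We therefore prove them with amendments and show by counterexamples that these cannot be omitted. As in the original, the noise needs no moments and the design density need not be bounded above or below.

## 1. Introduction

We prove the two oracle inequalities at the center of Chichignoud and Lederer [1]. Their Theorem 2 gives adaptation to the noise and design distributions (D-adaptation). Their Theorem 3 adds adaptation to the smoothness of the target (S-adaptation).

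We begin with the related work. First, Huber [5] suggested choosing a contrast by minimizing an estimate of the asymptotic variance. In [1], this idea is applied to contrasts and kernels and combined with Lepski's method [7, 8]. The proof there takes four propositions and three lemmas. It establishes consistency, shows that the expected score under an auxiliary law is locally injective, and bounds the Jacobian of its inverse. Next, the gradient method of [2], which concerns the bandwidth, also passes through the inverse function theorem. Finally, it is known that convexity can replace a separate consistency proof; see Hjort and Pollard [4]. The form we borrow, a point on the segment between target and estimator, appears in [12, 3, 11]. We know of no other proof of the results of [1].

Why does this shorten the proof? Consider a location parameter $t^0$ and a minimizer $\hat t$ of a convex criterion. The criterion is nonincreasing all the way from $t^0$ to $\hat t$. Its slope is thus nonpositive at the distance
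$$r=\min\{|\hat t-t^0|,\delta\}$$
from $t^0$, where $\delta$ is a radius within which the expected slope is about $cr$. Hence $cr$ is at most the random part of the slope, up to a constant. If this bound on $r$ is below $\delta$, the truncation was inactive, and we have bounded $|\hat t-t^0|$. The argument works in every dimension and on the boundary of the parameter set. We combine it with a deviation bound that holds on the whole parameter set, so no localization is needed.

The published statements cannot be proved as they stand, and our versions differ from them in three ways.

- For polynomials of degree $m\ge1$, the constants and Lepski's threshold must involve a condition number $\chi$. It equals one for $m=0$.
- For a fixed bandwidth, very irregular entropies must be excluded. This restriction is automatic in the setting of the fully adaptive result.
- The fully adaptive bound needs a remainder term, which matters only for high moments.

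Section 2 fixes the notation. Sections 3 and 4 state the two results (Theorems 1 and 2), and Section 5 discusses the amendments. The proofs are in Section 6 and Appendices A.1–A.3; the only advanced tool is Massart's bracketing inequality, which [1] also uses. Appendix A.4 contains the counterexamples and is not needed for the proofs.

## 2. Preliminary definitions

The setting is that of [1]. We observe
$$Y_i=f^*(X_i)+\sigma(X_i)\xi_i,\qquad i=1,\dots,n,\quad n\ge2,$$
and estimate $f^*(x_0)$, where $|f^*|\le M$ and $x_0\in(0,1)^d$. The $X_i$ are i.i.d. with density $\mu$ on $[0,1]^d$. The $\xi_i$ are independent of each other and of the design, and have symmetric, possibly different, densities.

For a bandwidth $h\in(0,1]^d$, put $\Pi_h=\prod_jh_j$ and $N=n\Pi_h$. Let $U(x)$ be the vector of the $p$ monomials of degree at most $m$ in $(x-x_0)/h$, starting with $U_0=1$. Set $\mathrm P_t=t^\top U$ and $\mathcal F=\{\mathrm P_t:t\in[-M,M]^p\}$.

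**Definition 1.** A *kernel* is a bounded function $K\ge0$ with integral one whose support is an axis-parallel unit cube containing the origin. We write $K_h(x)=K((x-x_0)/h)/\Pi_h$ and assume $V_h:=\{K_h>0\}\subseteq[0,1]^d$.

Note that $k:=\|K\|_\infty\ge1$ and that $|U_j|\le1$ on $V_h$.

**Definition 2.** A *contrast* is an even convex function $\rho$ with $\rho(0)=0$ such that $\rho'$ is $1$-Lipschitz, $\gamma:=\|\rho'\|_\infty<\infty$, $0\le\rho''\le1$, and
$$a_x(u):=\frac1n\sum_{i=1}^n\mathbb E\rho''(\sigma(x)\xi_i+u)\qquad\text{satisfies}\qquad|a_x(u)-a_x(0)|\le|u|.$$

The last property spells out the requirement of [1] that $\rho''$ be Lipschitz with respect to the law of the data.

Let $\Lambda$ be a set of pairs $\lambda=(\rho,K)$. Define $\lambda(f)=\rho(Y-f(X))K_h(X)$, and define $\lambda'(f)$ and $\lambda''(f)$ in the same way from $\rho'$ and $\rho''$. With $P_n$ the empirical measure, put
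$$P=\mathbb EP_n,\qquad\|\phi\|^2=\Pi_hP\phi^2,\qquad\|\phi\|_n^2=\Pi_hP_n\phi^2 .$$
The estimator $\hat f_\lambda=\mathrm P_{\hat t}$ is a minimizer of $P_n\lambda(f)$ over $\mathcal F$. We make the usual assumptions that minimizers exist and are measurable and that suprema reduce to countable ones.

Let $f^0=\mathrm P_{t^0}\in\mathcal F$ be a best uniform approximation of $f^*$ on $V_h$ subject to $f^0(x_0)=f^*(x_0)$. The bias is $b=\sup_{V_h}|f^0-f^*|$, and $b_h$ is its supremum over the kernels. The variance term $\mathrm V(\lambda)$ is defined by
$$v=\|\lambda'(f^*)\|^2,\quad c=P\lambda''(f^*),\quad\tau=\frac{\gamma k\ln^2n}{\sqrt N},\quad S=\sqrt v+\tau,\quad\omega=\sqrt{\frac{\mathrm V(\lambda)}N}=\frac S{c\sqrt N}.$$
Its empirical version is given by
$$\hat c=P_n\lambda''(\hat f_\lambda),\qquad\hat S=\|\lambda'(\hat f_\lambda)\|_n+\tau,\qquad\hat\omega=\sqrt{\frac{\widehat{\mathrm V}(\lambda)}N}=\frac{\hat S}{\hat c\sqrt N}.$$
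All these quantities depend on $\lambda$. So does the smallest eigenvalue $\Phi$ of $P[UU^\top\lambda''(f^*)]$, which satisfies $\Phi\le c$. We set
$$\chi:=\sup_{\lambda\in\Lambda}\frac{pc}\Phi\ge1 .$$
For $m=0$, we have $\chi=1$.

Finally, let $\kappa=\kappa(f,\lambda)=\lambda'(f)/S$. Let $H$ be a nonincreasing function such that each of the classes $\{\kappa(f,\lambda)\}$ and $\{\lambda''(f)\}$, indexed by $\mathcal F\times\Lambda$, is covered by at most $e^{H(u)}$ brackets of $\|\cdot\|$-size at most $u$. The joint entropy $H_{\mathcal F\times\Lambda}$ of [1] is such a function. We abbreviate
$$J=\int_0^1\sqrt{H(u)}\,du,\qquad\ell=\ln(np)+J+H(1),\qquad B=27J+\frac{4H(1)}{\ln^2n},\qquad\eta=(54\,\ell\sqrt N)^{-1/2}.$$
Monotonicity gives $u\sqrt{H(u)}\le J$ for $u\le1$.

## 3. D-adaptation for a fixed bandwidth

Let $\lambda^*$ minimize $\mathrm V$ and let $\hat\lambda$ minimize $\widehat{\mathrm V}$ over $\Lambda$. The first two conditions below are Conditions 2 and 3 of [1].

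**Condition 1.** We have $N\ge\ln^4n$ and, for all $\lambda\in\Lambda$, $\Phi>0$ and $4(b+\delta)\le\inf_{x\in V_h}a_x(0)$, where
$$\delta:=\frac{2p^2}\Phi\left[\mathbb E[K_h(X)]\,b+\frac{54\gamma\ell}{\sqrt N}\Big(\|K_h\|+\frac k{\sqrt N}\Big)\right].$$

**Condition 2.** For all $\lambda\in\Lambda$,
$$4k^2(b+\delta)+\frac{54k(1\vee k\gamma^2)\ell}{\sqrt N}\le\min\{c,v\}.$$

**Condition 3.** $\eta J\le\min\{1/16,\ \ell/\ln^2n\}$.

**Theorem 1.** *Under Conditions 1–3, for all $q\ge1$,*
$$\mathbb E|\hat f_{\hat\lambda}(x_0)-f^*(x_0)|^q\le T_q\left(b_h+(B+1)\sqrt{\frac{\mathrm V(\lambda^*)}{n\Pi_h}}\right)^q+\frac{3(2M)^q}{n^2}.$$
*Here $T_q=\Gamma(q+1)\big(C\chi^3\sqrt{\ln(4p)}\big)^q$ for an absolute constant $C$.*

**Remark 1.** This is the inequality of [1, Theorem 2], apart from the value of $T_q$ and a smaller remainder. If $\mu(x)a_x(0)$ varies by at most a fixed factor over $V_h$, then $\chi$ is bounded in terms of that factor, $m$, $d$ and the kernels. For homoscedastic noise and the degenerate designs $\mu(x)\propto|x-x_0|^s$ of [1], $\chi$ does not depend on $h$.

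**Discussion of Condition 3.** Conditions 1 and 2 force $\ln n\ge11$; see (6.1). Condition 3 then holds in each of the following cases.

- $J^2\le25\ell$. This covers every entropy bound $H(u)=C_1\ln(C_2/u)$ with $C_2\ge e$, for which $J^2\le2H(1)$. It also covers all bounded $J$ once $n$ is large.
- $N\ge\ln^6n$ and $5J\le\sqrt N$. The second inequality follows from Condition 2 when $\mu\le10$.

## 4. Simultaneous D- and S-adaptation

Now let all coordinates of the bandwidth equal $h\in[h_-,h^+]$, where $h_-=(\ln^6n/n)^{1/d}$ and $h^+=1/\ln n$. For fixed $\epsilon\in(0,1)$, put
$$\mathcal H_\epsilon=\{h^+\epsilon^j:j\in\mathbb N_0\}\cap[h_-,h^+],\qquad D=B+11\sqrt{\ln(n|\mathcal H_\epsilon|)},$$
with one entropy bound $H$ for all bandwidths. Write $\hat f^h$ for $\hat f_{\hat\lambda}(x_0)$ at bandwidth $h$, and let $\omega_h=\min_\lambda\omega$ and $\hat\omega_h=\min_\lambda\hat\omega$. For a constant $A\ge1$, select
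$$\hat h=\max\Big\{h\in\mathcal H_\epsilon:\ |\hat f^h-\hat f^{h'}|\le15\sqrt2\,AD\,\hat\omega_{h'}\ \text{ for all }h'\in\mathcal H_\epsilon,\ h'\le h\Big\}.\tag{4.1}$$
The rule of [1] is the case $A=1$.

Let $\beta\in(0,m+1]$, and let $\mathbb H=\mathbb H(\beta,L,M)$ be the isotropic Hölder class of [1]. Its members have derivatives of all orders below $\beta$, with sup-norms summing to at most $M$, and differ from their Taylor polynomial at $x_0$ by at most $L\sum_j|x_j-x_{0,j}|^\beta$. We use only the consequence $b_h\le Ldh^\beta$.

**Theorem 2.** *Suppose that Conditions 1 and 2 hold and $\chi^2\le A$ for all $h\in\mathcal H_\epsilon$ and $f^*\in\mathbb H$. Suppose also that $\omega_h$ is nonincreasing on $[h_-,h^+]$ and that $B=o(\ln n)$. Then, for all large $n$ and all $q>0$,*
$$\sup_{f^*\in\mathbb H}\mathbb E|\hat f^{\hat h}-f^*(x_0)|^q\le\Big(576A\epsilon^{-\beta}\inf_{h\in[h_-,h^+]}\big\{Ldh^\beta+D\omega_h\big\}\Big)^q+\frac{3|\mathcal H_\epsilon|(2M)^q}{n^2}.$$

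**Remark 2.** The monotonicity is also assumed in [1]. The last step of the proof there absorbs $B$ into a multiple of $\sqrt{\ln n}$, which presupposes $B=O(\sqrt{\ln n})$. In that case, our first term is the bound of [1, Theorem 3]. For $m=0$, we may take $A=1$, so the estimator is unchanged.

**Remark 3.** Since $|\mathcal H_\epsilon|=O(\ln n)$, our remainder is smaller than the term of order $1/n$ that the proof in [1] discards. If $\omega_h\asymp(nh^d)^{-1/2}$ and $B=O(\sqrt{\ln n})$, the first term has order $(\ln n/n)^{q\beta/(2\beta+d)}$. It dominates for all $q<4+2d/\beta$.

## 5. Discussion

1. The constant $T_q$ must depend on the design when $m\ge1$ (Example 1). The original proof loses this dependence in [1, Lemma 1], where the norm of an inverse matrix is replaced by the inverse of the norm.

2. With $A=1$, Theorem 3 and Corollary 4 of [1] fail for large $m$, even for the uniform design. Without a remainder, they fail for large $q$, even for $m=0$ (Example 2).

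3. Without Condition 3, Theorem 2 of [1] fails even for $m=0$ (Example 3). The consistency proof there applies the entropy of the class $\{\kappa\}$ to a class with a different normalization.

4. We do not claim that the amendments are sharp. We have not optimized the powers of $\chi$, and we do not recover the numerical constant stated in [1]. For small $m\ge1$ and regular designs, $A=1$ may well suffice, but we do not prove this.

5. The anisotropic extension [1, Theorem 4] uses a different variance estimator and is not treated here.

## 6. Proofs of the main results

We first record what Conditions 1 and 2 imply. They give $54k\ell/\sqrt N\le c\le kn/N$, so that $n\ge54\ln^3n$. For $n\ge2$, this forces $\ln n\ge11$. They also give $v\ge54\gamma^2k^2\ell/\sqrt N$. Together with $N\ge\ln^4n$, we obtain
$$\ln n\ge11,\qquad\gamma k\le\eta\sqrt{Nv},\qquad\eta\sqrt{3\ell}\le\frac1{4\ln n}\le\frac1{44}.\tag{6.1}$$

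For $0\le z\le2\ln n$, set
$$y=H(1)+\ln(4p)+z,\qquad B_z=27J+13\sqrt y .$$
Then $y\le3(\ell-J)$, and (6.1) and Condition 3 yield
$$B_z\le27\ell,\qquad\eta B_z\le2,\qquad\eta B_z\ln^2n\le31\ell.\tag{6.2}$$
Finally, let
$$\theta:=\max\Big\{\frac J{2\ell},\,2\sqrt{\eta J}\Big\}+\frac1{2\sqrt{\ln n}}\le\frac23 .$$

### 6.1. Auxiliary result

Both theorems follow from one proposition, which is proved in Appendix A.1.

**Proposition 1.** *Assume Conditions 1–3 and let $0\le z\le2\ln n$. With probability at least $1-3e^{-z}$, all $\lambda\in\Lambda$ satisfy*
$$|\hat f_\lambda(x_0)-f^*(x_0)|\le s:=\chi^2(2.5\,b+1.3\,B_z\omega)\tag{6.3}$$
*and*
$$\frac{2^{-1/2}-\theta}{5/4+\theta}\,\omega\le\hat\omega\le\frac{(1+\theta)\omega+\frac32\sqrt{\eta s\omega}}{3/4-\theta}.\tag{6.4}$$

### 6.2. Proof of Theorem 1

Let $C$ denote absolute constants, and write $\omega^*=\omega(\lambda^*)$. On the event of Proposition 1, inequality (6.4), the definition of $\hat\lambda$ and $\eta B_z\le2$ give
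$$B_z\omega(\hat\lambda)\le CB_z\hat\omega(\hat\lambda)\le CB_z\hat\omega(\lambda^*)\le C\Big(B_z\omega^*+\sqrt{s(\lambda^*)B_z\omega^*}\Big)\le C\chi(b_h+B_z\omega^*).$$
By (6.3), the error of $\hat f_{\hat\lambda}(x_0)$ is then at most $C\chi^3(b_h+B_z\omega^*)$. Moreover,
$$B_z\le40J+13\sqrt{\ln(4p)+z}\le13\sqrt{\ln(4p)}\,(B+1)(1+z).$$

Let $W$ be the error divided by $C\chi^3\sqrt{\ln(4p)}\,(b_h+(B+1)\omega^*)$. For a suitable $C$, we have shown that $\mathbb P(W>1+z)\le3e^{-z}$ for $0\le z\le2\ln n$. Hence
$$\mathbb E\big[W^q\mathbf 1\{W\le1+2\ln n\}\big]\le\int_0^\infty qu^{q-1}\,3e^{1-u}\,du=3e\,\Gamma(q+1).$$
The event $\{W>1+2\ln n\}$ has probability at most $3/n^2$, and the error never exceeds $2M$. ∎

### 6.3. Proof of Theorem 2

Here $N\ge\ln^6n$, so $\eta\le1/\ln^2n$. Since $B=o(\ln n)$, Condition 3 holds for large $n$, and $\theta\to0$ and $\eta D\to0$ uniformly in $h$.

Take $z=2\ln n$. For large $n$, we have $B_z\le40J+18.7\sqrt{\ln n}\le1.7D$. We work on the event that Proposition 1 holds at all $h\in\mathcal H_\epsilon$. Its complement has probability at most $3|\mathcal H_\epsilon|/n^2$, which accounts for the remainder.

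Apply the left side of (6.4) to $\hat\lambda$ and the right side to $\lambda^*$. Since $\frac54\sqrt2<1.8$ and $\frac43<1.4$, we get for large $n$
$$\omega_h\le\omega(\hat\lambda)\le1.8\,\hat\omega_h,\qquad D\hat\omega_h\le1.4\,D\omega_h+b_h/10.\tag{6.5}$$
Inserting this in (6.3) gives
$$|\hat f^h-f^*(x_0)|\le A(3b_h+5.6\,D\omega_h).\tag{6.6}$$

Let $h_*$ be the largest grid point such that $Ldh_*^\beta\le D\omega_{h'}/15$ for all grid points $h'<h_*$. The smallest grid point qualifies, so $h_*$ exists. For grid points $h'<h_*$, monotonicity, (6.6) and (6.5) show that
$$|\hat f^{h_*}-\hat f^{h'}|\le11.6\,AD\omega_{h'}\le15\sqrt2\,AD\hat\omega_{h'}.$$
Thus $\hat h\ge h_*$. With $Q(h)=Ldh^\beta+D\omega_h$, it follows from (4.1), (6.5) and (6.6) that
$$|\hat f^{\hat h}-f^*(x_0)|\le15\sqrt2\,AD\hat\omega_{h_*}+|\hat f^{h_*}-f^*(x_0)|\le36A\,Q(h_*).$$

It remains to compare $Q(h_*)$ with $Q(h)$ for any $h\in[h_-,h^+]$.

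- *Bias.* If $h>\epsilon h_*$, then $Ldh_*^\beta\le\epsilon^{-\beta}Q(h)$. Otherwise $\epsilon h_*$ is a grid point, and $Ldh_*^\beta\le D\omega_{\epsilon h_*}\le Q(h)$.
- *Variance.* If $h\le h_*$, then $D\omega_{h_*}\le Q(h)$. Otherwise $h_*/\epsilon$ is a grid point that does not qualify, and $D\omega_{h_*}\le15Ld(h_*/\epsilon)^\beta\le15\epsilon^{-\beta}Q(h)$.

Therefore $Q(h_*)\le16\epsilon^{-\beta}Q(h)$. ∎

## Appendix

### A.1. Proof of the auxiliary result

We use Lemmas 1 and 2, stated in Appendix A.2.

**Step 1: three deviation bounds.** By (6.1), $\Pi_h|\kappa|\le\eta\sqrt N$. Multiplication by $U_j$ does not enlarge brackets. Apply Lemma 1(a) to the $p$ classes $\{U_j\kappa\}$, and note that $9\sqrt{2y}+5\eta y\le13\sqrt y$. With probability at least $1-e^{-z}$, for all $f$ and $\lambda$,
$$Z(f):=\max_j|(P_n-P)[U_j\lambda'(f)]|\le\frac S{\sqrt N}\Big(B_z+(\|\kappa\|-1)\sqrt{2y}\Big).\tag{A.1}$$

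Next, apply Lemma 1(b) to $\{\kappa\}$ with $u=\theta/2$ and level $H(u)+3\ln n$. With probability at least $1-2n^{-3}$, for all $f$ and $\lambda$,
$$\big|\|\kappa\|_n-\|\kappa\|\big|\le\frac\theta2+\frac{2\eta J}\theta+\frac1{4\ln n}\le\theta.\tag{A.2}$$
The last step uses $4\eta J\le\theta\big(\theta-\frac1{2\sqrt{\ln n}}\big)$.

For the third bound, we need a crude bound on $k$. The conditions give $c\ge k^2\delta$, $c\delta\ge\sqrt{v/N}$ and $v\ge k/N$. Hence $(n/N)^2\ge(c/k)^2\ge\sqrt k/N$, so $k\le n^4$. Apply Lemma 1(a) at level $3(\ell-J)$ to the classes $\{\lambda''(f):k\le2^i\}$, $1\le i\le\lceil4\log_2n\rceil$. There are at most $n/4$ of them, and each $\lambda$ lies in one with $2^i\le2k$. With probability at least $1-n^{-2}$, for all $f$ and $\lambda$,
$$|(P_n-P)\lambda''(f)|\le\frac1{\sqrt N}\Big(27J+(8+\|\lambda''(f)\|)\sqrt{6\ell}+\frac{30k\ell}{\sqrt N}\Big).\tag{A.3}$$

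The three bounds hold together with probability at least $1-3e^{-z}$. The rest of the proof is deterministic.

**Step 2: convexity.** Fix $\lambda$. Write $\hat t-t^0=|\hat t-t^0|_1\,\Delta$ with $|\Delta|_1=1$, and set
$$r=\min\{|\hat t-t^0|_1,\delta\},\qquad f=f^0+r\mathrm P_\Delta\in\mathcal F .$$
If $r>0$, the convex function $u\mapsto P_n\lambda(f^0+u\mathrm P_\Delta)$ on $[0,|\hat t-t^0|_1]$ is minimal at the right endpoint. Its derivative at $r$ is thus nonpositive, which means $P_n[\mathrm P_\Delta\lambda'(f)]\ge0$. By Lemma 2(a),
$$\frac78\,\frac\Phi p\,r\le\frac98\,cb+Z(f).\tag{A.4}$$
This is trivially true for $r=0$ as well. We use (A.4) twice.

First, both $\|\lambda'(f)\|$ and $S$ are at most $\gamma\|K_h\|(1+\eta\ln^2n)$, by (6.1) and $\sqrt v\le\gamma\|K_h\|$. Then (A.1) and (6.2) give
$$\sqrt N\,Z(f)\le\max\{S,\|\lambda'(f)\|\}\,B_z\le58\gamma\|K_h\|\ell .$$
Since $c\le\mathbb EK_h(X)$, comparing (A.4) with the definition of $\delta$ shows that $r<\delta$. Therefore $f=\hat f_\lambda$.

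Second, Lemma 2(c) and the bound $\gamma kc/S^2\le\eta/\omega$ from (6.1) give
$$\frac{\sqrt{v/2}}S\le\|\kappa\|\le\frac{\sqrt v}S+\frac32\sqrt{\frac{\eta(b+r)}\omega}.\tag{A.5}$$
Put $w=B_z\omega$. By (6.1), $\frac92\eta y\le B_z/100$, so (A.1) becomes $Z(f)/c\le w+\frac1{10}\sqrt{w(b+r)}$. Now (A.4) yields
$$\frac78r\le\frac98\chi b+\chi w+\frac\chi{10}\sqrt{w(b+r)}\le\frac98\chi b+\chi w+\frac{\chi^2w+b+r}{20}.$$
Hence $b+r\le\chi^2(2.5b+1.3w)=s$. As $|\hat f_\lambda(x_0)-f^*(x_0)|=|\hat t_0-t^0_0|\le r$, this proves (6.3).

**Step 3: the empirical variance.** We keep $f=\hat f_\lambda$. Since $\hat S/S=\|\kappa\|_n+\tau/S$, inequalities (A.2) and (A.5) give
$$2^{-1/2}-\theta\le\hat S/S\le1+\theta+\tfrac32\sqrt{\eta s/\omega}.$$
By Lemma 2(b), $\|\lambda''(f)\|^2\le kP\lambda''(f)\le\frac54kc$. Insert this in (A.3), and use $1\le k\le c\sqrt N/(54\ell)$, $\ell\ge\ln n\ge11$ and $N\ge\ln^4n$. We obtain
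$$\frac{|\hat c-P\lambda''(f)|}c\le\frac J{2\ell}+\frac{8\sqrt6}{54\sqrt\ell}+\sqrt{\frac{7.5}{54\sqrt N}}+\frac{30}{54\sqrt N}\le\frac J{2\ell}+\frac1{2\sqrt{\ln n}}\le\theta .$$
Again by Lemma 2(b), $3/4-\theta\le\hat c/c\le5/4+\theta$. Dividing the bounds for $\hat S/S$ by those for $\hat c/c$ proves (6.4). ∎

### A.2. Technical lemmas

The first lemma bounds deviations in terms of the norm of each individual function.

**Lemma 1.** *Let $\mathcal G$ be a class with bracketing entropy at most $H$ for $\|\cdot\|$, and suppose that $\Pi_h|\phi|\le\zeta\sqrt N$ on $\mathcal G$. Let $u,y>0$.*

*(a) With probability at least $1-4e^{H(1)-y}$, all $\phi\in\mathcal G$ satisfy*
$$\sqrt N\,|(P_n-P)\phi|\le27J+(8+\|\phi\|)\sqrt{2y}+5\zeta y .$$

*(b) With probability at least $1-2e^{H(u)-y}$, all $\phi\in\mathcal G$ satisfy $\big|\|\phi\|_n-\|\phi\|\big|\le u+\zeta\sqrt y$.*

The second lemma concerns expectations only.

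**Lemma 2.** *Assume Condition 1, and let $f=f^0+r\mathrm P_\Delta$ with $|\Delta|_1=1$ and $0\le r\le\delta$. Then*

*(a) $P[\mathrm P_\Delta\lambda'(f)]\le\frac98cb-\frac78\Phi r/p$;*

*(b) $|P\lambda''(f)-c|\le c/4$;*

*(c) $v/2\le\|\lambda'(f)\|^2\le v+\frac94\gamma kc(b+r)$.*

### A.3. Proofs of the technical lemmas

We use two published inequalities for independent observations and functions with $|g|\le R$. Bernstein's inequality states that, with probability at least $1-e^{-y}$,
$$n(P_n-P)g\le\sqrt{2nyPg^2}+Ry/3 .$$
The second is a special case of Massart [9, Theorem 6.8 and Corollary 6.9, with $\varepsilon=1$]. Suppose that a countable class of such functions satisfies $Pg^2\le\varsigma^2$. Suppose also that, for every $u>0$, it is covered by $e^{H_0(u)}$ brackets of pointwise width at most $R$ and $L_2(P)$-size at most $u$, with $H_0(\varsigma)=0$. Then, with probability at least $1-e^{-y}$,
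$$n\sup_g(P_n-P)g\le27\sqrt n\int_0^\varsigma\sqrt{H_0(u)}\,du+7\varsigma\sqrt{2ny}+2Ry .$$

**Proof of Lemma 1.** Truncate all brackets at $\pm\zeta\sqrt N/\Pi_h$.

(a) Partition $\mathcal G$ into at most $e^{H(1)}$ cells, each inside a bracket of size one, and choose $\phi_0$ in each cell. Apply Massart's inequality to $\Pi_h(\phi-\phi_0)$, with $\phi$ ranging over the cell, $\varsigma=\sqrt{\Pi_h}$ and $R=2\zeta\sqrt N$. Apply Bernstein's inequality to $\Pi_h\phi_0$. This gives
$$\sqrt N(P_n-P)(\phi-\phi_0)\le27J+7\sqrt{2y}+4\zeta y,\qquad\sqrt N(P_n-P)\phi_0\le\|\phi_0\|\sqrt{2y}+\zeta y/3 .$$
Add the two bounds, use $\|\phi_0\|\le\|\phi\|+1$, and take a union bound over the cells and both signs.

(b) We use the square-root form of Chernoff's bound (cf. Okamoto [10]). Let $W$ be a sum of independent $[0,1]$-valued variables with mean $\nu>0$. Then $\mathbb Ee^{\vartheta W}\le\exp(\nu(e^\vartheta-1))$ for all real $\vartheta$. For $w>0$, choose $e^\vartheta=\sqrt{w/\nu}$ and use $\vartheta\ge1-e^{-\vartheta}$. This bounds the tail of $W$ beyond $w$ by $\exp(-(\sqrt w-\sqrt\nu)^2)$. So each of the events $\pm(\sqrt W-\sqrt\nu)>\sqrt y$ has probability at most $e^{-y}$.

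The brackets of size $u$ for $\phi$ yield nonnegative brackets of size $u$ for $|\phi|$. For an endpoint $g$, the variable $W=\|g\|_n^2/\zeta^2$ is a sum of the above type with mean $\|g\|^2/\zeta^2$. Apply the upper tail bound to the upper endpoints and the lower tail bound to the lower endpoints. ∎

**Proof of Lemma 2.** Put $\psi_x(u)=\frac1n\sum_i\mathbb E\rho'(\sigma(x)\xi_i+u)$. By symmetry $\psi_x(0)=0$, so $\psi_x(u)=\int_0^ua_x$. For $x\in V_h$, the shift $u=f^*(x)-f(x)$ satisfies $|u|\le b+r\le a_x(0)/4$. Definition 2 then gives
$$|a_x(u)-a_x(0)|\le\tfrac14a_x(0),\qquad\psi_x(u)=\vartheta_xa_x(0)u\quad\text{with }\tfrac78\le\vartheta_x\le\tfrac98 .$$
Since $c=\mathbb E[K_ha_X(0)]$, the first relation proves (b). The second gives
$$P[\mathrm P_\Delta\lambda'(f)]=\mathbb E\big[K_h\vartheta_Xa_X(0)\,\mathrm P_\Delta\,(f^*-f^0-r\mathrm P_\Delta)\big].$$
Now (a) follows from $|\mathrm P_\Delta|\le1$ on $V_h$ and $\mathbb E[K_ha_X(0)\mathrm P_\Delta^2]\ge\Phi|\Delta|_2^2\ge\Phi/p$.

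For (c), note that $|\rho'(\varepsilon)|$ is nondecreasing in $|\varepsilon|$ and that one of $|u+\varepsilon|$ and $|u-\varepsilon|$ is at least $|\varepsilon|$. Thus $\rho'(u+\varepsilon)^2+\rho'(u-\varepsilon)^2\ge\rho'(\varepsilon)^2$, and the symmetry of the noise gives the lower bound. For the upper bound, use
$$\rho'(\varepsilon+u)^2-\rho'(\varepsilon)^2\le2\gamma|\rho'(\varepsilon+u)-\rho'(\varepsilon)|.$$
As $\rho'$ is monotone, the right side averages to $2\gamma|\psi_x(u)|\le\frac94\gamma a_x(0)(b+r)$. Multiply by $\Pi_hK_h^2\le kK_h$ and integrate over the design. ∎

### A.4. Counterexamples

Throughout, $d=1$, $x_0=1/2$, $M=1$, $\sigma\equiv1$ and $f^*=0$.

In Examples 1 and 2, the noise is uniform on $[-\frac12,\frac12]$, and $\Lambda$ consists of the single pair given by $K=\mathbf 1_{[0,1]}$ and $\rho''(u)=\min\{1,(2-|u|)_+\}$. The designs satisfy $\mathbb EK_h(X)=1$. Hence $c=1$, $v=1/12$ and $\gamma=3/2$. Both classes are Lipschitz in the coefficients $t$, so $B$ is bounded in terms of $m$ alone. Conditions 1 and 2 hold for large $n$; in Example 2, they do so uniformly over the bandwidths and over $\mathbb H$.

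Let $\Sigma=P[UU^\top K_h]$ and $\hat\Sigma=P_n[UU^\top K_h]$, and let $\tilde t=\hat\Sigma^{-1}P_n[UK_hY]$ be the least squares estimator. We condition on a design with $\|\hat\Sigma-\Sigma\|\le N^{-1/4}$, an event of probability tending to one. Then $\tilde t$ is a sum of independent centered terms of size $O(1/N)$, with covariance $\hat\Sigma^{-1}/(12N)$. By Hoeffding's inequality, $|\tilde t|_1<1/2$ except with probability $e^{-\Omega(N)}$. In that case all relevant residuals lie in $(-1,1)$, where $\rho$ is quadratic. So $\hat t=\tilde t$ and $\widehat{\mathrm V}\le1+o(1)$.

**Example 1 (the constant depends on the design).** Take $m=1$, $h=1/2$, and a positive design density with $\mathbb P(X\ge1/2)=1/2$. The central limit theorem gives
$$\liminf_{n\to\infty}\sqrt N\,\mathbb E|\hat f_\lambda(x_0)|\ge\sqrt{(\Sigma^{-1})_{00}/(6\pi)} .$$
Here $(\Sigma^{-1})_{00}=\mathbb EW^2/\operatorname{Var}W$, where $W$ has the law of $2X-1$ given $X\ge1/2$. This ratio is arbitrarily large if $W$ concentrates near $1/2$. But $b_h=0$, and the bounds on $B$ and $\mathrm V$ do not depend on the design. So no constant independent of the design works in [1, Theorem 2].

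**Example 2 (threshold and remainder).** Take the uniform design and $A=1$, and let $h$ be the smallest grid point, so that $N\asymp\ln^6n$. Now $\Sigma$ is the Hilbert matrix, and $(\Sigma^{-1})_{00}=(m+1)^2$. When $|\tilde t|_1<1/2$ and $n$ is large, the threshold in (4.1) for $h'=h$ is below $T:=250\sqrt{\ln n/N}$. If in addition $\tilde t_0\ge2T$, then (4.1) forces $\hat f^{\hat h}\ge T$.

We use Kolmogorov's lower bound [6, Lemma 8.1]: a sum of independent centered terms bounded by $\varrho$, with total variance one, exceeds $x$ with probability at least $e^{-(1+o(1))x^2/2}$ if $x\to\infty$ and $x\varrho\to0$. It applies to the standardized $\tilde t_0$ with $x\sim500\sqrt{12\ln n}/(m+1)$ and $\varrho=O(N^{-1/2})$. Since $T\asymp(\ln n)^{-5/2}$, we obtain for large $n$
$$\mathbb E|\hat f^{\hat h}-f^*(x_0)|^q\ge n^{-2\cdot10^6/(m+1)^2}.$$
For $\beta=1$, Theorem 3 and Corollary 4 of [1] assert the order $(\ln n/n)^{q/3}$. This is false for $q=1$ and $m=10^4$, and also for $m=0$ and $q>6\cdot10^6$.

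**Example 3 (the entropy condition).** Take $m=0$, $N=\ln^4n$ and $\alpha=(\ln n)^{-3/5}$.

- The design density is $1/\alpha$ on the left half of $[x_0,x_0+h]$, $1/n$ on the right half, and constant elsewhere.
- Split $[0,\frac12]$ into $G=\lceil N/\alpha\rceil$ equal cells. A kernel equals $\alpha(1\pm1/\ln n)$ on each cell, with any choice of signs. On $(\frac12,1]$, it is the constant that makes its integral one.
- The noise is an equal mixture of *inliers*, uniform on $[-\frac\alpha2,\frac\alpha2]$, and *outliers*, uniform on $[-6,-5]\cup[5,6]$.
- The only contrast is given by $\rho''(u)=(\alpha-|u|)_++(4\alpha-||u|-1|)_++(1-||u|-3|)_+$.

Then $k\to2$, $\gamma\to1$ and $S\to2$, while $a_x(0)$, $c$, $v$ and $\|K_h\|^2$ are all of order $\alpha$. The kernels, and the values of $S$, agree up to a factor $1+O(1/\ln n)$. So for both classes we may take
$$H(u)=\ln(1+C/u)+G\,\mathbf 1\{u\le C\sqrt\alpha/\ln n\}.$$
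Thus $\ell$ and $B$ are $O(\ln n)$. Both $\delta=O((\ln n)^{-7/10})$ and $\ell/\sqrt N$ are $o(\alpha)$, so Conditions 1 and 2 hold. The bound of [1, Theorem 2] tends to zero, because $(B+1)\omega=O((\ln n)^{-2/5})$.

With probability tending to one, the right half contains no design point, and at least $G/6$ cells contain exactly one outlier. Let $\lambda$ be the pair whose kernel has, on each cell, the sign of the majority of the outliers in that cell. For $|t|\le1$, we have $\rho'(Y_i-t)=\gamma\operatorname{sign}(Y_i)$ at outliers and $\rho'(Y_i-t)=O(\alpha^2)$ at inliers. Hence, uniformly in $t$,
$$N\,P_n\lambda'(t)\ge\gamma\alpha G\Big(\frac1{6\ln n}-O_{\mathbb P}(G^{-1/2})-O_{\mathbb P}(\alpha^2)\Big),$$
which is positive with probability tending to one. Then $\hat f_\lambda=1$, and $\rho''\ge3.5\alpha$ at the residuals of the inliers.

For any pair whose estimate lies in $[-\frac12,\frac12]$, we have instead $\rho''\le\alpha$ at these residuals. Outliers never contribute to $\hat c$, and $\hat S=2+o_{\mathbb P}(1)$ uniformly over $\Lambda$. So every such pair has a larger $\widehat{\mathrm V}$ than $\lambda$. Consequently, $|\hat f_{\hat\lambda}(x_0)|>1/2$ with probability tending to one, which contradicts the bound.
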